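\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newcommand{\la}{\lambda}
\newcommand{\lac}{\lambda_{\mathrm c}}
\newcommand{\lal}{\lambda_{\mathrm{loc}}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\one}{\mathbf 1}

\title{The critical density of the social network model\\ on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Poisson cloud of independent lazy random walkers on an infinite
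vertex-transitive graph of degree $d$. Hermon, Morris, Qin and Sly proved that
the critical density $\lac$, above which all walkers are linked by chains of
meetings, vanishes exactly when the graph is amenable. We show that the spectral
radius $\rho$ determines the order of $\lac$. For holding probability $1/2$ this
order is $\log(1/\rho)$. Near amenability $\lac$ is therefore comparable to the
spectral gap, whereas the known upper bound diverges there. The constants are
absolute if $\rho\le 1/2$ or $1-\rho\le 1/(3d)$. Between these ranges we lose at
most a factor of order $\sqrt d$, and we show that a factor $\log d$ does occur.
The same estimates hold for local survival of the Kesten--Sidoravicius
infection, which can use meetings only in chronological order. One ingredient is
a quantitative form of Guivarc'h's theorem on the Green function at the spectral
radius.
\end{abstract}

\tableofcontents

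\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, simple, vertex-transitive graph
of finite degree $d$, and $o\in V$ is fixed. Let $P_0$ be the kernel of simple
random walk on $G$ and $\rho$ its spectral radius, so that $G$ is amenable iff
$\rho=1$. Fix a \emph{holding probability} $p\in(0,1/2]$ and put
$P:=pI+(1-p)P_0$. At time $0$ the vertices hold independent Poisson($\la$)
numbers of walkers, who then move independently according to $P$.

In Benjamini's \emph{social network model} \cite{BH,HMQS}, two walkers are
acquainted if they ever occupy the same vertex at the same time. Write $u\sim v$
if a finite chain of acquaintances links a walker started at $u$ to a walker
started at $v$. The meetings along the chain may take place in any order.
Requiring chronological order gives a discrete-time version of the infection
model of Kesten and Sidoravicius \cite{KS}: the walkers started at $o$ are
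infected, an infected walker infects everyone it meets, and nobody recovers.

\begin{definition}[Critical densities]
Following \cite{HMQS}, $\lac$ is the infimum of the densities for which
\[
\inf_{u,v\in V}\PP[u\sim v\mid u\text{ and }v\text{ are occupied at time }0]>0 .
\]
The infection \emph{survives locally} if, with positive probability, an infected
walker is at $o$ at infinitely many times. Let $\lal$ be the infimum of the
densities for which this holds.
\end{definition}

By \cite[Proposition 1.3]{HMQS}, almost surely all walkers are linked when
$\la>\lac$, and almost surely they are not when $\la<\lac$. The main theorem of
that paper is that $\lac=0$ iff $G$ is amenable. Its authors go on to ask how
large $\lac$ is on a non-amenable graph. For $p=1/2$ their general bounds
\cite[Theorems 5.1 and 8.1]{HMQS} give
\[
\frac{1-\rho}{4}\ \le\ \lac\ \le\ \frac{40\log d}{1-\rho}.
\]
As $\rho\to1$, one side tends to zero and the other to infinity. For the
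$d$-regular tree they found the order $\sqrt d$ when $p=1/(d+1)$, and sketched a
proof of the order $\log d$ when $p=1/2$.

We give one formula that contains the amenability dichotomy and both results for
trees, and that applies to the infection as well. Define
\[
\Lambda:=\frac1p\log\Big(1+p\,\frac{1-\rho}{\rho}\Big),\qquad
\kappa:=\begin{cases}1&\text{if }1-\rho\le \frac1{3d},\\
(1-\rho)^{-1/2}&\text{otherwise.}\end{cases}
\]
Note that $\kappa\le\sqrt{3d}$ always, and that $\kappa\le\sqrt2$ when
$\rho\le1/2$.

\begin{maintheorem}\label{t:main}
There are absolute constants $c,C>0$ such that for every $G$ and every
$p\in(0,1/2]$,
\[
c\Lambda\le\lac\le C\kappa\Lambda
\qquad\text{and}\qquad
c\Lambda\le\lal\le C\kappa\Lambda .
\]
\end{maintheorem}

Since $\rho\ge d^{-1/2}$, the following statements are immediate.

\begin{corollary}
Let $\la_*$ denote either $\lac$ or $\lal$.
\begin{itemize}
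\item[(i)] $\la_*\asymp1-\rho$, with constants depending only on $d$. The
constants are absolute when $1-\rho\le1/(3d)$.
\item[(ii)] Suppose $\rho\le1-\delta$. Then $\la_*\asymp\log(1/\rho)$ for
$p=1/2$, and $\la_*\asymp1/\rho$ for $p=1/(d+1)$, with constants depending only
on $\delta$.
\item[(iii)] If $\rho\ge1/2$, then $c(1-\rho)\le\la_*\le C\sqrt{1-\rho}$ with
absolute constants. Thus along any sequence of transitive graphs, of any degrees,
$\la_*\to0$ iff $\rho\to1$.
\item[(iv)] The infection survives locally at every positive density iff $G$ is
amenable.
\end{itemize}
\end{corollary}

The factor $\kappa$ cannot be dropped. Let $G_d$ be the Cayley graph of the free
product $\Z_d*\Z_2$ with respect to all non-identity elements of the two factors.
It has degree $d$.

\begin{maintheorem}\label{t:example}
There is $c>0$ such that for $p=1/2$ and all large $d$, the graph $G_d$ satisfies
$\min\{\lac,\lal\}\ge c\Lambda\log d$.
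\end{maintheorem}

\subsection{The Green function at the spectral radius}

The factor $\kappa$ enters through
\[
\G:=\sum_{n\ge0}\rho^{-n}P_0^n(o,o).
\]
Guivarc'h \cite{Gu} proved that this sum is finite on non-amenable groups. We
need a bound that is uniform over graphs.

\begin{maintheorem}\label{t:green}
There is an absolute constant $C$ such that $\G\le C\kappa$ whenever $G$ is
transient.
\end{maintheorem}

\subsection{Related work}

The social network model was introduced on finite graphs in \cite{BH}. The
closest work is \cite{HMQS}. There the amenable case is derived from a uniqueness
theorem of Burton--Keane type, which gives no estimate on non-amenable graphs and
does not respect the order of time. Teixeira and Tykesson \cite{TT} proved an
analogous dichotomy for the connectivity of random interlacements.

The infection has been analysed by multi-scale methods on $\Z^d$ \cite{KS}, among
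random conductances \cite{GS}, and on fractal graphs \cite{DGG}. Those methods
rely on polynomial volume growth. Our argument uses no blocks and no assumption
on growth.

Several of our tools have well-known relatives. Sharing mass at meetings is the
idea behind the averaging process \cite{AL} and Morris's chameleon process
\cite{Mo}. The second moment calculation is modelled on those for oriented
percolation \cite{CD} and directed polymers \cite{Bo}. Lemma \ref{l:seq} is in
the spirit of Rudin's theorem on ratios of tails \cite{Ru}. The lower bound for
$\rho>1/2$ is \cite[Theorem 8.1]{HMQS}, and the observation that the logarithm
comes from long occupation periods of a single vertex is from the sketch in
\cite[\S9.1]{HMQS}.

\subsection{Organization of the paper and discussion of the techniques}

In \S\ref{s:prelim} we collect standard facts, and reduce both upper bounds to
showing that the infection returns to $o$ at arbitrarily late times with a
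probability bounded away from zero. In \S\ref{s:green} we prove Theorem
\ref{t:green}.

In \S\ref{s:upper} we prove the upper bounds. A unit of mass is placed on the
walkers at $o$ and is shared at every meeting. Only infected walkers carry mass,
and the expected mass is a multiple of the heat kernel, so it suffices to control
a second moment. There are two obstacles.
\begin{itemize}
\item The walkers remember the past, and a walker with a large mass is likely to
be isolated. We show that planting one extra walker costs only a constant factor
of the mass. This yields a closed renewal inequality for the second moments.
\item On a general graph we have no local limit theorem with which to solve that
inequality. We show instead that if the infection rarely returns, then the
inequality forces the heat kernel to decay faster than its spectral radius allows.
\end{itemize}

In \S\ref{s:lower} we prove the lower bounds by counting chains of walkers. The
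same count gives Theorem \ref{t:example} in \S\ref{s:example}. Open questions are
in \S\ref{s:remarks}.

\section{Preliminaries and additional notation}\label{s:prelim}

The letters $c,C$ denote positive absolute constants, which may change from line
to line. All norms are $\ell^2(V)$ norms or the corresponding operator norms.
Inequalities between matrices are entrywise. The norm is monotone on non-negative
matrices, and a non-negative matrix whose row and column sums are at most $s$ has
norm at most $s$ (Schur's test).

\subsection{The walkers as a Poisson process}

Since $P$ is symmetric, we may extend all trajectories to negative times. They
then form a Poisson process $\Pi$ on $V^{\Z}$, whose law is invariant under
automorphisms of $G$, time shifts and time reflections. Let $N_t(x)$ be the number
of walkers at $x$ at time $t$, and let $N_t(x,y)$ be the number of those who are
at $y$ at time $t+1$. Let $\F_t$ be generated by the trajectories up to time $t$.

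The space-time edge from $(x,t)$ to $(y,t+1)$ is \emph{open} if $N_t(x,y)>0$.
Write $a\to b$ if there is an open path from $a$ to $b$ along which time
increases. For $n\ge1$, an infected walker is at $y$ at time $n$ iff
$(o,0)\to(y,n)$.

We use the Mecke formula
\begin{equation}\label{e:mecke}
\E\sum_{w\in\Pi:\,w_t=x}\Phi(w,\Pi\setminus\{w\})=\la\,\E\,\Phi(X,\Pi),
\qquad \Phi\ge0,
\end{equation}
where $X$ is an independent two-sided $P$-walk with $X_t=x$, and its version for
tuples of distinct walkers. We also use the Harris inequality: increasing events
are positively correlated. For these facts see \cite{LP}. Finally, we use the BK
inequality: the probability that several increasing events are witnessed by
disjoint finite sets of walkers is at most the product of their probabilities
(cf.\ \cite{vdB}). In a finite space-time window only finitely many independent
Poisson variables matter, so this follows from the usual BK inequality by taking
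limits.

\subsection{The spectral radius and the Green function}

We have $\|P_0\|=\rho$ and $\rho_p:=\|P\|=p+(1-p)\rho$, and
$P^{2n}(o,o)^{1/2n}\to\rho_p$; see \cite{Wo}. From
$I-zP=(1-pz)I-(1-p)zP_0$ and monotone convergence as $z\uparrow1/\rho_p$,
\begin{equation}\label{e:Gamma}
\Gamma:=\sum_{j\ge0}\rho_p^{-2j}P^{2j}(o,o)\le\sum_{n\ge0}\rho_p^{-n}P^n(o,o)
=\frac{\rho_p\,\G}{(1-p)\rho}.
\end{equation}

Tessera and Tointon \cite[Corollary 1.3]{TeTo} proved that there is an absolute
constant $C_0$ such that every transient transitive graph satisfies
\begin{equation}\label{e:TT}
\sum_{n\ge0}P_0^n(o,o)\le C_0 .
\end{equation}
By Cauchy--Schwarz, $P^n(x,y)\le P^{2\lfloor n/2\rfloor}(o,o)$. Hence for
transient $G$,
\begin{equation}\label{e:S}
S:=\sum_{n\ge1}\sup_{x,y}P^n(x,y)\le2\sum_{n\ge0}P^n(o,o)\le4C_0 .
\end{equation}

\subsection{From returns to connectivity}

\begin{lemma}\label{l:reduce}
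If $\limsup_n\PP[(o,0)\to(o,n)]>0$ at density $\la$, then $\lal\le\la$ and
$\lac\le\la$.
\end{lemma}

\begin{proof}
Suppose the probability is at least $\delta>0$ for infinitely many $n$. Fatou's
lemma gives local survival. Now fix $u\ne v$. By the Harris inequality and Fatou's
lemma, the set
\[
\mathcal T:=\{n\ge1:(u,0)\to(u,n)\text{ and }(v,0)\to(v,n)\}
\]
is infinite with probability at least $\delta^2$.

Add an independent cloud of density $\varepsilon$. Let $D_n$ be the event that,
starting at time $n$, one of its walkers follows a fixed geodesic from $u$ to $v$
while another waits at $v$. The probability of $D_n$ is positive and does not
depend on $n$. The expected number of walkers of this cloud that are in $\{u,v\}$
at both times $n$ and $n'$ tends to $0$ as $|n-n'|\to\infty$. Hence so does the
covariance of $D_n$ and $D_{n'}$. By Chebyshev's inequality along a sparse
subsequence, any fixed infinite set of times almost surely contains an $n$ for
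which $D_n$ occurs.

If $D_n$ occurs for some $n\in\mathcal T$, then $u\sim v$. So
$\PP[u\sim v]\ge\delta^2$ at density $\la+\varepsilon$, for all $u\ne v$. Let
$\varepsilon\downarrow0$.
\end{proof}

\section{The Green function -- Proof of Theorem \ref{t:green}}\label{s:green}

We first describe the idea. Transform the walk by a positive $\ell^2$ function $h$
that is superharmonic for the parameter $z\approx1/\rho$. If $\G$ is large, $h$
rarely increases much along the transformed walk. By reversibility it rarely
decreases much either. The original walk leaves the region where $h$ is roughly
constant at rate about $z-1$, so it must do so through edges across which $h$
drops sharply. But the size of such a drop is limited in terms of $\G$ and $d$.

\begin{proof}[Proof of Theorem \ref{t:green}]
If $\rho=1$, use \eqref{e:TT}. Otherwise fix $z\in(1,1/\rho)$ and set
\[
g:=(I-zP_0)^{-1},\qquad g_0:=g(o,o),\qquad F(x,y):=g(x,y)/g_0 .
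\]
We bound $g_0$ and then let $z\uparrow1/\rho$. In this proof $\PP_x$ is the law of
simple random walk $(X_n)$ from $x$.

The function $F(x,y)$ is the generating function of the hitting time of $y$ from
$x$. It is symmetric and satisfies $F(x,y)F(y,u)\le F(x,u)$. In particular
$F\le1$. Let $f$ be the minimum of $F$ over edges. By transitivity, every vertex
lies on an edge attaining it. For adjacent $x,y$, the loops at $x$ that avoid $y$
contribute $(1-F(x,y)^2)g_0$ to $g(x,x)$. Following such a loop by a step to $y$
shows that
\begin{equation}\label{e:flower}
f\ge(1-f^2)\,g_0z/d .
\end{equation}

Fix an integer $t\ge24/(z-1)$ and put
$\eta:=g_0^{-1}\sum_{n<t}z^nP_0^n(o,o)$. In Steps 1--3 we assume $\eta\le1/12$.

\smallskip\noindent\emph{Step 1: upward moves are rare.}
Let $h:=F(\cdot,o)$. Then $h\in\ell^2$, $h>0$, $zP_0h\le h$ and
$h(y)\ge F(y,x)h(x)$. The kernel $zP_0(x,y)h(y)/h(x)$ is substochastic, and it is
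reversible for the probability measure $\pi\propto h^2$. Let $\Q_x$ be the law of
the corresponding killed chain. Put
\[
R_n:=h(X_n)/h(X_0),\qquad U_n:=F(X_n,X_0)/R_n\le1,
\]
with $U_n:=0$ once the chain has been killed. On paths that are alive at time $n$,
the density of $\Q_x$ with respect to $\PP_x$ is $z^nR_n$.

Under $\PP_x$, the process $z^ng(X_n,x)+\sum_{j<n}z^j\one\{X_j=x\}$ is a
martingale. So every stopping time $\sigma\le t$ satisfies
\[
\E_{\Q_x}[U_\sigma]=\E_x[z^\sigma F(X_\sigma,x)]\ge1-\eta .
\]
Consequently, for all $x$,
\begin{equation}\label{e:up}
\Q_x[U_n<1/2\text{ for some }n\le t]\le2\eta .
\end{equation}
Outside this event, the chain is alive at time $t$ and $R_n\le2$ for all $n\le t$.

\smallskip\noindent\emph{Step 2: downward moves are rare.}
By reversibility and \eqref{e:up},
\[
\Q_\pi[\text{alive at }t,\ R_t<1/2]=\Q_\pi[\text{alive at }t,\ R_t>2]\le2\eta .
\]
Suppose the chain reaches $R_n<1/4$ at some time $n\le t$. By the strong Markov
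property and \eqref{e:up}, with probability at least $1-2\eta$ it is then alive at
time $t$ with $R_t<1/2$. So it reaches $R_n<1/4$ by time $t$ with
$\Q_\pi$-probability at most $2\eta/(1-2\eta)\le4\eta$.

Let $\tau$ be the first $n$ with $U_n<1/2$ or $R_n<1/4$. We have shown that some
vertex $x$ satisfies $\Q_x[\tau\le t]\le6\eta\le1/2$. Fix this $x$. For $n<\tau$,
\begin{equation}\label{e:band}
1/4\le R_n\le2\qquad\text{and}\qquad F(X_n,x)\ge1/8 .
\end{equation}

\smallskip\noindent\emph{Step 3: back to the original walk.}
Let $s_n:=z^n\PP_x[\tau>n]$. For $n\le t$ we have
$\E_x[z^nR_n;\tau>n]=\Q_x[\tau>n]\in[1/2,1]$, so $1/4\le s_n\le4$. Therefore
\[
\E_x[z^\tau;\tau\le t]=\sum_{n=1}^t(zs_{n-1}-s_n)
\ge\frac{(z-1)t}4-3\ge\frac{(z-1)t}8 .
\]
On the other hand, $R_\tau\ge fR_{\tau-1}\ge f/4$ and
$\E_x[z^\tau R_\tau;\tau\le t]\le6\eta$. Thus
\begin{equation}\label{e:fupper}
f\,(z-1)\,t\le192\,\eta .
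\end{equation}

\smallskip\noindent\emph{Step 4: the case $1-\rho\le1/(3d)$.}
Here $z\le1+1/(2d)$. Take $t:=\lceil24/(z-1)\rceil\ge48d$. By \eqref{e:TT},
$\eta\le e^{24}C_0/g_0$, so it suffices to show $\eta\ge1/512$. We may assume
$\eta\le1/12$.

By \eqref{e:band}, on $\{\tau>t\}$ each of the first $t$ steps satisfies
$F(X_{n-1},X_n)\ge1/64$. If $f<1/64$, at least one edge at every vertex is thereby
forbidden. This gives $s_t\le z^t(1-1/d)^t\le e^{-t/(2d)}<1/4$, a contradiction.
So $f\ge1/64$, and \eqref{e:fupper} yields $\eta\ge1/512$.

\smallskip\noindent\emph{Step 5: the case $1-\rho>1/(3d)$.}
We may assume $z-1\ge1/(3d)$. Then $d(z-1)/z^2\ge1/12$: this is clear for $z\le2$,
and for $z>2$ it follows from $d/z\ge d\rho\ge1$. So $t:=\lceil288d/z^2\rceil$ is
admissible. We have $P_0(o,o)=0$, and for $n\ge2$,
\[
z^nP_0^n(o,o)\le z^2\|P_0\one_o\|^2=z^2/d .
\]
Hence $\eta\le289/g_0$. Suppose $g_0\ge12\cdot289$. Then \eqref{e:fupper} applies
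and gives
\[
f\le\frac{193\,z^2}{g_0\,d(z-1)}\le\frac{193}{289}.
\]
Thus $1-f^2\ge1/2$, and \eqref{e:flower} gives $g_0^2\le386\,z/(z-1)$. Since
$z/(z-1)\to1/(1-\rho)$, the proof is complete.
\end{proof}

\section{An upper bound on the critical densities}\label{s:upper}

Suppose first that $G$ is recurrent, so that $\Lambda=0$. A single walker returns
infinitely often, so $\lal=0$. Two walkers started at $o$ meet
$\sum_nP^{2n}(o,o)=\infty$ times in expectation. By transitivity their meetings
form a renewal process, so they meet infinitely often almost surely. Since $p>0$,
the pair can reach any two given positions, so any two walkers meet almost surely
and $\lac=0$. For the rest of this section $G$ is transient.

\subsection{Moving mass along the walkers}

We use one of two rules for the factor $\xi_t(x,y)$ with which mass is sent from
$(x,t)$ to $(y,t+1)$. If $N_t(x)=0$, set $\xi_t(x,\cdot):=0$. Otherwise:
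\begin{itemize}
\item \emph{Rule A.} $\xi_t(x,y):=N_t(x,y)/N_t(x)$ for all $y$.
\item \emph{Rule B.} The same for $y\ne x$, while
\[
\xi_t(x,x):=\frac{p\,\one\{N_t(x,x)>0\}}{1-(1-p)^{N_t(x)}} .
\]
\end{itemize}
Rule B records only whether someone stays at $x$. At high density this makes the
variance of $\xi_t(x,x)$ exponentially small, which produces the logarithm in
$\Lambda$. For $u\in V$ define
\[
m^u_0(x):=\one\{x=u,\ N_0(u)>0\},\qquad
m^u_{t+1}(y):=\sum_xm^u_t(x)\,\xi_t(x,y).
\]
Both rules have the following properties.
\begin{itemize}
\item[(1)] If $m_t^u(x)>0$, then $N_t(x)>0$ and $(u,0)\to(x,t)$.
\item[(2)] Given $\F_t$, the rows $\xi_t(x,\cdot)$ at occupied vertices are
independent, with means $P(x,\cdot)$. Hence
$\E\,m_n^u(y)=(1-e^{-\la})P^n(u,y)$.
\item[(3)] Adding a walker $w$ to $\Pi$ does not change $\xi_t(x,y)$ if
$w_t\ne x$. If $w_t=x$, the new value is at least half the old one.
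\end{itemize}
For (3), note that neither $N$ nor $1-(1-p)^N$ more than doubles when $N\ge1$
increases by one.

\subsection{Planting a walker}

Let $\mu:=4^{-S}\la$ and let $Z$ be Poisson($\mu$). By \eqref{e:S},
$\mu\ge c\la$. The next lemma says that weighting by the squared mass thins the
cloud at a given point by at most a constant factor.

\begin{lemma}\label{l:plant}
For every non-increasing $\varphi:\{1,2,\dots\}\to[0,\infty)$ and all $u,x,t$,
\[
\E\big[m^u_t(x)^2\varphi(N_t(x));\,N_t(x)\ge1\big]\le
\E\big[m^u_t(x)^2\big]\;\E[\varphi(Z)\mid Z\ge1].
\]
\end{lemma}

\begin{proof}
Write $m(\Pi):=m_t^u(x)$ and $q_k:=\E[m(\Pi)^2;N_t(x)=k]$. By (1), $q_0=0$. We
have $m(\Pi)=\sum_\gamma W(\gamma)$, where $\gamma$ ranges over paths from $(u,0)$
to $(x,t)$ and
\[
W(\gamma):=\one\{N_0(u)>0\}\prod_{s<t}\xi_s(\gamma_s,\gamma_{s+1}).
\]
Let $X$ be an independent walk with $X_t=x$, and let
$L(\gamma):=|\{0\le s<t:X_s=\gamma_s\}|$. For each fixed $\gamma$ we have
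$\E L(\gamma)\le S$. By (3) and Jensen's inequality,
\[
\E[m(\Pi\cup\{X\})\mid\Pi]\ge\sum_\gamma W(\gamma)\,\E\,2^{-L(\gamma)}
\ge2^{-S}m(\Pi).
\]
By \eqref{e:mecke} and Jensen's inequality again,
\[
(k+1)q_{k+1}=\la\,\E\big[m(\Pi\cup\{X\})^2;\ N_t(x)=k\big]\ge\mu q_k,
\]
where the $N_t(x)$ in the middle term counts walkers of $\Pi$ only. Thus
$q_k/\PP[Z=k]$ is non-decreasing in $k\ge1$. Under the law of $Z$ given $Z\ge1$,
this function is negatively correlated with $\varphi$. That is the assertion.
\end{proof}

We apply the lemma to two functions. Set
\[
\theta:=\E[1/Z\mid Z\ge1],\qquad
\theta':=\E\big[((1-p)^{-Z}-1)^{-1}\mid Z\ge1\big].
\]
Using $1/Z\le2/(Z+1)$ and then comparing Taylor coefficients,
\begin{equation}\label{e:theta}
\theta\le\frac{2(e^\mu-1-\mu)}{\mu(e^\mu-1)}\le\frac1{1+\mu/6}.
\end{equation}
With $s:=e^{-p/2}$, the inequality $e^y-1\ge ye^{y/2}$ gives
$((1-p)^{-Z}-1)^{-1}\le2s^Z/(p(Z+1))$ for $Z\ge1$. Also
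$\E[s^Z/(Z+1)]\le e^{-\mu(1-s)}/(\mu s)$, with $s\ge3/4$ and $1-s\ge p/4$. Hence
\begin{equation}\label{e:theta2}
\theta'\le4e^{-p\mu/4}\qquad\text{if }p\mu\ge1 .
\end{equation}

\subsection{A renewal inequality}

Define the matrices $A_n(u,y):=P^n(u,y)^2$ and $M_n(u,y):=\E[m_n^u(y)^2]$. For
$j\ge1$ let
\[
K_j:=\begin{cases}\theta\,(PA_{j-1}-A_j)&\text{under Rule A},\\
(2p^2\theta'I+2\theta P_0)A_{j-1}&\text{under Rule B}.\end{cases}
\]
These matrices are non-negative (for Rule A, by Jensen's inequality). They have
finite range and bounded entries, so their norms are finite.

\begin{lemma}\label{l:renewal}
For all $n\ge0$, we have $M_n\le A_n+\sum_{t=0}^{n-1}M_tK_{n-t}$.
\end{lemma}

\begin{proof}
Fix $u,y,n$. By (2), $\sum_xm_t^u(x)P^{n-t}(x,y)$ is a martingale for
$0\le t\le n$. It ends at $m_n^u(y)$, and its initial second moment is at most
$A_n(u,y)$. Put $j:=n-t$ and $\psi:=P^{j-1}(\cdot,y)$. The conditional variance of
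the increment from time $t$ to $t+1$ is
\[
\sum_xm_t^u(x)^2\,\mathrm{Var}\Big(\sum_{x'}\xi_t(x,x')\psi(x')\Bigm|\F_t\Big).
\]
Write $N:=N_t(x)\ge1$. Under Rule A the inner sum is an average of $N$ independent
copies of $\psi$ evaluated after one step from $x$. Its variance is therefore
$N^{-1}(PA_{j-1}-A_j)(x,y)$. Under Rule B, separate the term $x'=x$ from the
others. The variance is then at most
\[
\frac{2p^2}{(1-p)^{-N}-1}A_{j-1}(x,y)+\frac2N(P_0A_{j-1})(x,y).
\]
Take expectations, apply Lemma \ref{l:plant}, and sum over $t$.
\end{proof}

\begin{lemma}\label{l:seq}
Let $(a_n)_{n\ge0}$, $(b_n)_{n\ge0}$ and $(k_j)_{j\ge1}$ be non-negative sequences
with $a_0>0$, and let $C_1<\infty$. Suppose that
\[
b_n\le a_n+\sum_{t<n}b_tk_{n-t},\qquad
\beta:=\sum_jk_j<1,\qquad k_j\le C_1a_{j-1},\qquad a_n=o(b_n).
\]
Then $(b_n)$, and hence $(a_n)$, decays exponentially.
\end{lemma}

\begin{proof}
Let $B_N(z):=\sum_{n\le N}b_nz^n$, with $B_{-1}:=0$. For $z\ge1$,
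\begin{equation}\label{e:BN}
B_N(z)\le\sum_{n\le N}a_nz^n+B_{N-1}(z)\sum_{j\le N}k_jz^j .
\end{equation}
Put $\varepsilon_0:=(1-\beta)/4$. Since $a_n\le\varepsilon_0b_n$ eventually,
\eqref{e:BN} at $z=1$ shows that $\sum b_n<\infty$. So
$\alpha:=\sum a_n<\infty$.

Let $R:=2\alpha/\varepsilon_0$. Choose $\varepsilon\in(0,\varepsilon_0]$ with
$2C_1\varepsilon R\le\varepsilon_0$, and $n_0\ge1$ with $a_n\le\varepsilon b_n$
for all $n\ge n_0$. Then choose $z>1$ with $z^{n_0}\le2$ and
$\beta z^{n_0}\le\beta+\varepsilon_0$. We obtain
\[
\sum_{n\le N}a_nz^n\le\varepsilon_0R+\varepsilon_0B_N(z),\qquad
\sum_{j\le N}k_jz^j\le\beta+\varepsilon_0+2C_1\varepsilon B_{N-1}(z).
\]
If $B_{N-1}(z)\le R$, then \eqref{e:BN} gives
$(1-\varepsilon_0)B_N(z)\le(\beta+3\varepsilon_0)R=(1-\varepsilon_0)R$. By
induction, $\sum_nb_nz^n\le R$.
\end{proof}

\begin{proposition}\label{p:criterion}
Suppose that, for one of the two rules,
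$\beta:=\sum_{j\ge1}\rho_p^{-2j}\|K_j\|<1$. Then $\lac\le\la$ and $\lal\le\la$.
\end{proposition}

\begin{proof}
Let $\delta_n:=\max_y\PP[(o,0)\to(y,n)]$. By (1), (2), transitivity and
Cauchy--Schwarz,
\[
(1-e^{-\la})^2A_n\le\delta_nM_n .
\]
Suppose that $\delta_n\to0$. Then the sequences
\[
a_n:=\rho_p^{-2n}\|A_n\|,\qquad b_n:=\rho_p^{-2n}\|M_n\|,\qquad
k_j:=\rho_p^{-2j}\|K_j\|
\]
satisfy $a_n=o(b_n)$. The other hypotheses of Lemma \ref{l:seq} follow from Lemma
\ref{l:renewal} and the form of $K_j$. So $a_n$ decays exponentially. This is
impossible, because $a_n\ge\rho_p^{-2n}P^n(o,o)^2$ and
$P^{2n}(o,o)^{1/2n}\to\rho_p$.

Hence there is $\delta>0$ such that, for infinitely many $n$, some $y$ satisfies
$\PP[(o,0)\to(y,n)]\ge\delta$. Reflecting time about $n$ gives
$\PP[(y,n)\to(o,2n)]\ge\delta$. By the Harris inequality,
$\PP[(o,0)\to(o,2n)]\ge\delta^2$. Now apply Lemma \ref{l:reduce}.
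\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{t:main}}

The row and column sums of $A_j$ equal $P^{2j}(o,o)$, so
$\|A_j\|\le P^{2j}(o,o)$.

\smallskip\noindent\emph{The case $\rho\ge p$.}
Use Rule A. The row and column sums of $K_j$ equal
$\theta(P^{2j-2}(o,o)-P^{2j}(o,o))$. If $\rho_p\ge1/2$, Schur's test gives
\[
\beta\le\theta\big(1+(\rho_p^{-2}-1)\Gamma\big)
\le\theta\big(1+3(\rho_p^{-1}-1)\Gamma\big).
\]
If $\rho_p<1/2$, use $K_j\le\theta PA_{j-1}$ instead. This gives
$\beta\le\theta\Gamma/\rho_p\le2\theta(\rho_p^{-1}-1)\Gamma$.

By \eqref{e:Gamma}, $(\rho_p^{-1}-1)\Gamma\le(\rho^{-1}-1)\G$. So in both cases
\eqref{e:theta} yields $\beta<1$ as soon as $\mu>18(\rho^{-1}-1)\G$. Since
$p(\rho^{-1}-1)\le1$, we have $\Lambda\ge(\log2)(\rho^{-1}-1)$. Proposition
\ref{p:criterion}, the bound $\mu\ge c\la$ and Theorem \ref{t:green} now give
$\lac,\lal\le C\kappa\Lambda$.

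\smallskip\noindent\emph{The case $\rho<p$.}
Use Rule B. For $p\mu\ge1$, the estimates \eqref{e:Gamma}, \eqref{e:theta},
\eqref{e:theta2} and $\rho_p\ge p$ give
\[
\beta\le\rho_p^{-2}(2p^2\theta'+2\theta\rho)\Gamma
\le4\G\Big(\frac{p\theta'}\rho+\frac\theta p\Big)
\le\G\Big(\frac{16p}\rho e^{-p\mu/4}+\frac{24}{p\mu}\Big).
\]
Here $\rho<1/2$, so $\G\le C$ by Theorem \ref{t:green}. Thus $\beta<1$ once
$p\mu\ge C\log(1+p/\rho)$. Finally, $\rho^{-1}-1\ge1/(2\rho)$ gives
$\log(1+p/\rho)\le2p\Lambda$. Hence $\lac,\lal\le C\Lambda$. \qed

\section{A lower bound on the critical densities}\label{s:lower}

We count chains of walkers, but we treat each run of walkers that stay in one
place as a single object. Such a run has to end when that place becomes empty.

Assume $\rho<1$. Fix a partition of $V$ into finite \emph{blocks} that is
invariant under automorphisms, and let $\Pin$ be the restriction of $P$ to steps
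within a block. A \emph{link} consists of a walker and two distinct space-time
points on its trajectory. It is \emph{still} if the walker remains in one block
between these points, and \emph{moving} otherwise. We also allow the choice
$\Pin:=0$, for which every link is declared to be moving.

Let $\chi$ be the expected number of points joined to $(o,0)$ by chains of still
links, counting $(o,0)$ itself. Set
\[
J:=2\sum_{n\ge1}(P^n-\Pin^n).
\]

\begin{lemma}\label{l:chain}
If $\la\chi\|J\|<1$, then $\la\le\lac$ and $\la\le\lal$.
\end{lemma}

\begin{proof}
Let $T(x,y)$ be the expected number of $t\in\Z$ for which $(x,0)$ and $(y,t)$ are
joined by a chain of links, possibly empty. Define $T_{\rm in}$ in the same way
using still links only. Then $T_{\rm in}$ is symmetric with row sums $\chi$, so
$\|T_{\rm in}\|\le\chi$.

A shortest chain between two points uses distinct walkers. Cut it at its moving
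links. The expected number of walkers that form a moving link between $(x,s)$ and
$(y,t)$ is $\la(P^{|t-s|}-\Pin^{|t-s|})(x,y)$. The runs of still links use sets of
walkers that are disjoint from each other and from the walkers of the moving
links. Apply the Mecke formula to the moving links and the BK inequality to the
runs. Summing over all positions and times gives
\[
T\le\sum_{j\ge0}T_{\rm in}(\la JT_{\rm in})^j .
\]
So $T$ is a bounded operator. As $T(o,o)<\infty$, the Borel--Cantelli lemma
excludes local survival. As $T(o,\cdot)\in\ell^2$, we get
$\PP[o\sim y]\le T(o,y)\to0$ when $y\to\infty$. Both conclusions persist at all
smaller densities.
\end{proof}

\begin{lemma}\label{l:intervals}
Consider a stationary Poisson process of finite intervals in $\Z$. Let
$\nu_n<\infty$ be the expected number of intervals containing both $0$ and $n$.
Let $\zeta$ be the least $n\ge0$ that lies in no interval. Then
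$\E\zeta\le\sum_{n\ge0}(e^{\nu_n}-1)$.
\end{lemma}

\begin{proof}
Let $0\le j\le n$. The event $\{\zeta=j\}$ depends only on the intervals meeting
$[0,j]$, and on this event none of them contains $n$. The number of other
intervals containing $n$ is Poisson with mean $\nu_0-\nu_{n-j}$. Computing the
probability that $n$ is uncovered therefore gives
\[
e^{-\nu_0}=\sum_{j\le n}\PP[\zeta=j]\,e^{-\nu_0+\nu_{n-j}} .
\]
Hence $\PP[\zeta>n]=\sum_{j\le n}\PP[\zeta=j](e^{\nu_{n-j}}-1)$. Sum over $n$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t:main}]
There is nothing to prove if $\rho=1$. If $1/2<\rho<1$, take $\Pin=0$. Then
$\chi=1$ and $\|J\|\le2\rho_p/(1-\rho_p)$. So both thresholds are at least
\[
\tfrac12(\rho_p^{-1}-1)\ge\tfrac14(1-\rho)\ge\Lambda/8 .
\]

If $\rho\le1/2$, take the blocks to be single vertices, so that $\Pin=pI$. Then
\[
J=\frac2{1-p}P_0(I-P_0)^{-1},\qquad\|J\|\le8\rho .
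\]
To each walker $w$ that ever takes a lazy step at $o$, assign the interval between
the first and the last $t$ with $w_t=w_{t+1}=o$. These intervals are finite by
transience. If still links join $(o,0)$ to $(o,k)$ with $k\ge1$, then
$\zeta\ge k$. Hence $\chi\le1+2\E\zeta$.

Since $P^n(o,o)\le\rho_p^n\le(3/4)^n$, summing over the endpoints of an interval
gives
\[
\nu_n\le\la p\one\{n=0\}+\la p^2\sum_{j\ge\max\{n,1\}}(j-n+1)(3/4)^{j-1},
\qquad\text{so}\qquad\sum_n\nu_n\le43\la p .
\]
By Lemma \ref{l:intervals}, $\chi\le2e^{43\la p}$. Therefore
\[
\la\chi\|J\|\le16\la\rho\,e^{43\la p}\le\frac\rho p\big(e^{59\la p}-1\big).
\]
This is less than $1$ when $\la<\Lambda/59$, and Lemma \ref{l:chain} applies.
\end{proof}

\section{A tree of cliques -- Proof of Theorem \ref{t:example}}\label{s:example}

Each vertex of $G_d$ lies in one clique of size $d$ and on one further edge.
Contracting the cliques gives the $d$-regular tree. A clique thus behaves like a
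vertex of that tree holding Poisson($\la d$) lazy walkers, and connectivity
requires $\la d$ to be at least of order $\log d$.

\begin{proof}[Proof of Theorem \ref{t:example}]
Let $d\ge100$ and $\ell:=\la d$. Take the cliques as blocks, and let $B$ be the
block of $o$. The test function $\one_B$ shows that $\rho\ge1-1/d$, so
$\Lambda\le1/(d-1)$.

\smallskip\noindent\emph{The norm of $J$.}
Let $\mathsf H$ be the orthogonal projection that averages over blocks. Let
$\mathsf M$ be the involution that swaps the ends of each edge between blocks.
Then $P=\Pin+\mathsf M/(2d)$, and
\[
D:=(I-\Pin)^{-1}=2d\,\mathsf H+\tfrac{2d}{d+1}(I-\mathsf H).
\]
On functions constant on blocks, $\mathsf{HMH}$ is simple random walk on the
$d$-regular tree, so its norm is at most $2/\sqrt d$. Hence
$Y:=D^{1/2}\mathsf MD^{1/2}/(2d)$ satisfies
\[
\|Y\|\le\frac2{\sqrt d}+\frac2{\sqrt d}+\frac1d\le\frac5{\sqrt d}\le\frac12 .
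\]
Since $(I-P)^{-1}-D=D^{1/2}Y(I-Y)^{-1}D^{1/2}$, we conclude that
\[
\|J\|\le40\sqrt d\qquad\text{and}\qquad(1-\rho_p)^{-1}=\|(I-P)^{-1}\|\le4d .
\]

\smallskip\noindent\emph{The size of $\chi$.}
Let $e(x)$ be the probability that the walk from $x$ ever visits $B$. Then
$0\le(I-P)e\le\one_B/(2d)$. By the last exit decomposition,
$\|e\|\le4d\,\|\one_B\|/(2d)=2\sqrt d$. To each walker that visits $B$, assign the
interval between its first and last visits. Then
\[
\nu_n=\la\langle e,P^ne\rangle\le4\ell\rho_p^n ,
\]
and Lemma \ref{l:intervals} gives $\E\zeta\le16\ell d\,e^{4\ell}$.

Let $N_t$ be the number of walkers in $B$ at time $t$. A walker started uniformly
in $B$ makes its last visit to $B$ at a time $\ge n$ with probability
$\langle\one_B,P^ne\rangle/d\le2\rho_p^n$. So the expected time until all of the
$N_0$ initial walkers have left $B$ for good is at most $8dN_0$, given $N_0$. The
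remaining walkers are independent of these, and their intervals are dominated by
the stationary process. Thus
\[
\E[\zeta\mid N_0]\le8dN_0+16\ell d\,e^{4\ell}.
\]

Let $O_t$ be the event that $B$ is occupied at all times between $0$ and $t$. If
still links join $(o,0)$ to another point $(y,t)$, then $y\in B$, both points are
occupied, and $O_t$ holds. By symmetry within $B$, the inequality
$2N_0N_t\le N_0^2+N_t^2$, and time reflection,
\[
\chi-1\le\frac1d\sum_{t\in\Z}\E[N_0N_t;O_t]
\le\frac2d\sum_{t\ge0}\E[N_0^2;O_t]
\le\frac2d\,\E[N_0^2\zeta]\le Ce^{C\ell}.
\]
The last step uses that $N_0$ is Poisson($\ell$).

Altogether $\la\chi\|J\|\le C\ell e^{C\ell}/\sqrt d$. For $\ell=c\log d$ with $c$
small and $d$ large, this is less than $1$. By Lemma \ref{l:chain}, both
thresholds are at least $c(\log d)/d$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

Theorem \ref{t:main} gives the order of both thresholds, with absolute constants,
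except when $1-\rho$ is small but larger than $1/(3d)$. In that range our result
is not optimal: we show only that the largest possible value of $\lac/\Lambda$
lies between the orders $\log d$ and $\sqrt d$. Rule B exploits a vertex that
rarely empties, and we do not know a version of it for a general finite region.

\begin{question}
Is $\lac\le C\big(\Lambda+(\log d)/d\big)$ for every transitive graph?
\end{question}

We have also not identified the leading constants. A branching heuristic, in which
a walker meets new walkers at rate $\la/\sum_nP^{2n}(o,o)$, suggests the following.

\begin{question}
Fix $d$ and $p$, and consider non-amenable transitive graphs with $\rho\to1$. Is
$\lal$ asymptotic to $(1-\rho_p)\sum_nP^{2n}(o,o)$, and $\lac$ to half of this?
\end{question}

\end{document}
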